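\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Stable finiteness and the MF property\\ for amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shulman proved that $A\ast_C B$ is MF exactly when $A$ and $B$ embed compatibly into $\prod M_n/\oplus M_n$. It is shown here that if $A,B,C$ are separable and nuclear, and their stably finite quotients satisfy the UCT, then $A\ast_CB$ is MF if and only if it is stably finite. The same equivalence is proved for full crossed products of such algebras by groups acting on trees with amenable stabilizers. For arbitrary separable $A,B,C$, Shulman's theorem is extended from matrices to the ultrapower of any simple unital infinite-dimensional C*-algebra.
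\end{abstract}

\section{Introduction}

A separable C*-algebra is MF if it embeds into $\prod M_n/\oplus M_n$. Such an algebra is stably finite. The converse fails in general \cite{MIP}, and for nuclear algebras it is a problem of Blackadar and Kirchberg \cite{BK}; see \cite{Survey} for a recent account.

Li and Shen \cite{LiShen} proved for finite-dimensional $C$, and Shulman \cite{Shulman} for arbitrary $C$, that the full amalgamated free product $A\ast_CB$ is MF if and only if $A$ and $B$ have embeddings into $\prod M_n/\oplus M_n$ that agree on $C$. In particular doubles $A\ast_CA$ of MF algebras are MF. We strengthen this theorem in two ways. Throughout, $A,B,C$ are separable and unital and the inclusions of $C$ are unital.

The first result holds for all $A,B,C$. It allows other targets, and it keeps the given embeddings up to unitary equivalence.

\medskip
{\bf Theorem A} (Th.~\ref{ultra}) {\it Let $D$ be a simple unital infinite-dimensional C*-algebra, and let $A,B$ be unital subalgebras of its norm ultrapower $D_\omega$, both containing $C$. There is a unitary $u\in C'\cap D_\omega$ such that $A$ and $uBu^*$ generate a canonical copy of $A\ast_CB$.}
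\medskip

Taking for $D$ the universal UHF algebra recovers Shulman's theorem.

To apply her criterion one must first construct compatible matrix approximations. Our main result shows that, for a large class of algebras, they exist unless the obvious obstruction is present. Let $\mathfrak U$ be the class of separable nuclear C*-algebras all of whose stably finite quotients satisfy the UCT. It contains the separable type I algebras, their sequential inductive limits, and the simple separable nuclear UCT algebras.

\medskip
{\bf Theorem B} (Th.~\ref{main}) {\it For $A,B,C\in\mathfrak U$, the algebra $A\ast_CB$ is MF if and only if it is stably finite, if and only if $A$ and $B$ have embeddings into some stably finite C*-algebra that agree on $C$.}
\medskip

When $A$ and $B$ have faithful traces agreeing on $C$, the MF property already follows from \cite{Shulman} and Schafhauser's classification of embeddings \cite{SchAF}. Theorem B needs no faithful trace.

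Shulman deduced from her criterion that $C^*(G_1\ast_HG_2)$ is MF for amenable $G_1,G_2$. This is contained in the case $A_0=\mathbb C$ of the next theorem.

\medskip
{\bf Theorem C} (Th.~\ref{crossed}) {\it Let $G$ be a countable group acting on a tree with amenable stabilizers. For every action of $G$ on a unital $A_0\in\mathfrak U$, the full crossed product $A_0\rtimes G$ is MF if and only if it is stably finite.}
\medskip

This covers all actions of such groups on compact metric spaces. It is not a formal consequence of Theorem B, since crossed products by amenable groups are not known to lie in $\mathfrak U$. For earlier results of this kind, for $\mathbb Z$ and for free groups, see Pimsner \cite{Pimsner}, Kerr and Nowak \cite{KN}, and Rainone and Schafhauser \cite{RSch}.

One would like Theorem B for arbitrary MF factors. That statement is false, even with $C$ commutative and $B$ an AF algebra (Example \ref{counter}). We do not know whether the UCT assumption can be removed. Already for $A=B=C$, removing it would settle the Blackadar--Kirchberg problem.

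To prove Theorems B and C we follow a maximal chain of ideals with stably finite quotients. Where the chain is continuous, we glue representations as in Voiculescu's homotopy theorem \cite{Voic}; compare Gabe's work on traceless algebras \cite{GabeAF}. Where it jumps, stable finiteness supplies a trace and a relative dimension function, which we realize on $A$ and $B$ simultaneously. This step develops the treatment of extensions by Spielberg \cite{Spielberg} and by Brown and Dadarlat \cite{BD}. The passage to matrices is Schafhauser's trace-kernel method \cite{SchAF}.

\section{Preliminaries}

\subsection{Amalgamated free products and MF algebras}

Homomorphisms are $\ast$-homomorphisms and need not be unital. Homomorphisms of $A$ and $B$ into one algebra are {\it compatible} if they agree on $C$. If $C\subset A,B\subset D$, then $A\ast_CB\subset D\ast_CD$ \cite[Prop.~2.2]{ADEL}.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Norm ultrapowers are countably saturated: a countable system of norm conditions on a bounded variable has a solution if its finite subsystems have arbitrarily good approximate solutions. Let $\Q$ be the universal UHF algebra. A separable unital algebra is MF if and only if it embeds unitally into $\Q_\omega$. Separable subalgebras of $(\Q_\omega)_\omega$ are MF, and so are sequential inductive limits of MF algebras.

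We call an ideal $J$ of a unital algebra $E$ {\it finite} if $E/J$ is stably finite or zero. Intersections of finite ideals, and closures of increasing unions of them, are finite.

\subsection{The Cuntz semigroup}

We write $\ll$ for compact containment in $\Cu(E)$. If $h,h'$ are self-adjoint and $\|h-h'\|\le\delta$, then $[(h-t-\delta)_+]\le[(h'-t)_+]$. We also use the following facts.
\begin{itemize}
\item[(C1)] The ideals of $\Cu(E)$ are the sets $\Cu(I)$ with $I\lhd E$. The map $x\mapsto\dot x$ from $\Cu(E)$ to $\Cu(E/I)$ is onto, and $\dot x\le\dot y$ if and only if $x\le y+z$ for some $z\in\Cu(I)$ \cite{CRS}.
\item[(C2)] If $E$ is stably finite and $x\ll x$, then $x$ is the class of a projection \cite{BC}. That projection is finite, so $x+b\le x$ forces $b=0$.
\item[(C3)] If $I$ is exact, every functional $d$ on $\Cu(I)$ has the form $d([a])=\lim_n\tau(a^{1/n})$ for a lower semicontinuous trace $\tau$ (\cite[Prop.~4.2]{ERS}, \cite[Rem.~2.29]{BlK}).
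\end{itemize}

\subsection{A II$_\infty$ factor}

Let $N=\mathcal R^\omega$ be the tracial ultrapower of the hyperfinite II$_1$ factor. It is the quotient of $\Q_\omega$ by the trace-kernel ideal $J_{\rm tr}$. Let $M=N\bar\otimes B(\ell^2)$, with trace $\Tr$, and let $K\lhd M$ be the closed ideal generated by the finite projections. The trace identifies $K_0(K)$ with $\mathbb R$. Direct sums of maps into $M$ are regarded as maps into $M$, using isometries. We write $\chi_t$ for the indicator function of $(t,\infty)$.

\begin{itemize}
\item[(M)] If $\tau$ is a densely finite lower semicontinuous trace on a separable nuclear algebra $I$, there is a homomorphism $\phi:I\to K$ with $\Tr\circ\phi=\tau$. Any two are conjugate by a partial isometry in $M$ between their support projections.
\end{itemize}
Indeed, such maps are the normal trace-preserving embeddings of the injective algebra $\pi_\tau(I)''$. This algebra is a direct sum of algebras having a full projection of finite trace. On the corresponding corners, existence and conjugacy are standard consequences of Connes' theorem, and both extend from a full corner.

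\subsection{Lifting homomorphisms}

Let $J$ be an ideal of a unital algebra $D$. We write $\equiv$ for equality modulo $J$. We write $\phi\simeq\psi$ if $\Ad v_n\circ\phi\to\psi$ pointwise for some unitaries $v_n\in1+J$.

Projections $p\equiv q$ over $D$ have a difference class $[p:q]\in K_0(J)$. It is homotopy invariant and satisfies $[p:q]+[q:q']=[p:q']$. It vanishes if $\|p-q\|<1$, or if $p$ and $q$ are conjugate by a unitary $v\equiv1$. For $(M,K)$ it is the Breuer index
\begin{equation}\label{index}
[p:q]=\Tr(p\wedge q^\perp)-\Tr(p^\perp\wedge q).
\end{equation}

\begin{definition}
For $0\ne J\ne D$, the pair $(D,J)$ is {\it admissible} if
\begin{itemize}
\item[(a)] $J$ has real rank zero;
\item[(b)] whenever $x\in D_+$, $\|x+J\|>1$ and $p\in J$ is a projection, $p=v^*xv$ for a contraction $v\in J$;
\item[(c)] for every $n$, each projection in $J$ is a sum of $n$ equivalent projections, and each unitary in $1+J$ is a limit of unitaries $e^{ih}$ with $h=h^*\in J$, $\|h\|\le\pi$.
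\end{itemize}
A homomorphism from a unital algebra to $D$ or $D/J$ is {\it ample} if, modulo $J$, it is injective and non-unital.
\end{definition}

The pairs $(M,K)$ and $(\Q_\omega,J_{\rm tr})$ are admissible. For (b), take a projection $q\notin J$ with $qxq\ge q$ and a partial isometry $w$ with $w^*w=p$, $ww^*\le q$, and put $v=w(w^*xw)^{-1/2}$. Admissibility passes to ultrapowers.

The next lemma follows the argument of \cite[Sec.~4]{SchAF}.

\begin{lemma}\label{lift}
Let $(D,J)$ be admissible and let $A$ be separable, unital and nuclear, satisfying the UCT.
\begin{itemize}
\item[(i)] If $\phi\equiv\psi:A\to D$ are ample and $[\phi(p):\psi(p)]=0$ for all projections $p$ over $A$, then $\phi\simeq\psi$.
\item[(ii)] Let $\theta:A\to D/J$ be ample, let $\tilde A\subset D$ be the preimage of its range, and let $\kappa$ be a left inverse of $K_0(J)\to K_0(\tilde A)$. Then $\theta$ lifts to a homomorphism $\phi:A\to\tilde A$ with $\kappa\circ\phi_*=0$.
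\item[(iii)] If $\phi,\psi:A\to M$ are ample, then $\psi$ is a pointwise limit of unitary conjugates $\phi'$ of $\phi$ such that $\phi'\equiv\psi$ and $[\phi'(p):\psi(p)]=0$ for all $p$.
\end{itemize}
\end{lemma}

\begin{proof}
By the usual closing-off argument, each separable subset of $D$ lies in a separable subalgebra $D_0$ such that $(D_0,J_0)$ is admissible, where $J_0=D_0\cap J$. We can also arrange that countably many given classes of $K_0(J)$ come from $K_0(J_0)$, and that countably many given relations hold there.

Let $x\in(D_0)_+\setminus J_0$. By (b), $\overline{xJ_0x}$ contains a copy of every projection of $J_0$, so it is full. Applying (b) to a multiple of $(1-p)x(1-p)$ shows that it contains an orthogonal copy of each of its own projections $p$. By (a) and \cite[Th.~3.3]{HR} it is stable. In particular $J_0$ is stable and essential in $D_0$. The Elliott--Kucerovsky theorem \cite[Th.~6]{EK}, applied to unitizations, now says that ample maps into $D_0/J_0$ and $D_0$ are absorbing extensions and absorbing representations. By (c), $K_0(J_0)$ is divisible and $K_1(J_0)=0$. Hence the UCT gives
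$$KK^i(A,J_0)=\mathrm{Hom}(K_i(A),K_0(J_0)),\qquad i=0,1.$$

(i) For suitable $D_0$, the Cuntz pair $(\phi,\psi)$ has class zero. Szab\'o's theorem \cite[Th.~A]{Szabo} states that a Cuntz pair of absorbing representations with class zero is asymptotically intertwined by unitaries in $1+J_0$.

(ii) The index map $K_1(A)\to K_0(J)$ vanishes because $\kappa$ exists. So for suitable $D_0$ the extension $\theta$ has class zero. Being absorbing, it has a lift $\phi_0$. After enlarging $D_0$, the map $\kappa\circ\phi_{0*}$ is induced by an element of $KK(A,J_0)$. Since $\phi_0$ is absorbing, every such element is the class of a Cuntz pair $(\phi_0,\phi)$ \cite[Sec.~5]{CGSTW}. Then $\kappa\circ\phi_*=0$.

(iii) Let $J_0$ contain projections increasing to $1$, so that its multipliers lie in $M$. For two absorbing representations there is a norm-continuous path of multiplier unitaries $U_t$ with $\Ad U_t\circ\phi\equiv\psi$ and $\Ad U_t\circ\phi\to\psi$ \cite[Sec.~5]{CGSTW}. The difference classes do not depend on $t$, so they vanish.
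\end{proof}

\section{Amalgamated free products inside ultrapowers}

The following proof combines the flip used in \cite{Shulman} with excision of a pure state. Related ways of producing elements of relative commutants appear in \cite{AK,Farah}.

\begin{theorem}\label{ultra}
Let $D$ be a unital C*-algebra with a faithful irreducible representation whose range contains no nonzero compact operator. Let $C\subset A,B\subset D_\omega$ be separable unital subalgebras. There is a unitary $u\in C'\cap D_\omega$ such that $\mathrm{id}\ast\Ad u:A\ast_CB\to D_\omega$ is injective.
\end{theorem}

\begin{proof}
The algebra $D_\omega$ acts on the ultrapower of the Hilbert space faithfully, without compacts, and irreducibly by Kadison's transitivity theorem. Closing off gives a separable $D_1\subset D_\omega$ containing $A$ and $B$, with a representation $\pi$ on a separable space $H$ having these three properties. As $A\ast_CB\subset D_1\ast_CD_1$, we may assume $A=B=D_1$.

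For a sum of words $x$ in the two copies of $D_1$, a homomorphism $\sigma$ of $D_1$ and a self-adjoint $k$, let $x(\sigma,k)$ be the value of $x$ at $(\sigma,\Ad e^{ik}\circ\sigma)$. Let $\|x\|$ denote the norm in $D_1\ast_CD_1$. Fix $\epsilon>0$, finitely many $x$, and finitely many $c\in C$. Consider the conditions
\begin{equation}\label{conditions}
\|k\|\le4,\qquad\|[k,\sigma(c)]\|<\epsilon,\qquad\|x(\sigma,k)\|>\|x\|-\epsilon.
\end{equation}
By saturation it suffices to satisfy them with $\sigma=\mathrm{id}$ and $k\in D_\omega$.

Let $\pi_1\ast\pi_2$ be a faithful representation of $D_1\ast_CD_1$ of infinite multiplicity. Then (\ref{conditions}) holds for $\sigma=\pi_1\oplus\pi_2$ and a scalar $2\times2$ matrix $k$ such that $e^{ik}$ is the flip. By Voiculescu's theorem $\sigma$ and $\pi$ are approximately unitarily equivalent, so (\ref{conditions}) holds for $\pi$ and some $k\in B(H)$. Let $f_n$ be a quasicentral approximate unit of $K(H)$. Since $f_nkf_n\to k$ strongly, we may replace $k$ by $f_nkf_n$ for large $n$. Thus we may take $k$ compact.

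Let $\varphi$ be the pure state of a unit vector $\xi\in H$. By excision \cite{AAP} and saturation, there is a positive $e\in D_\omega$ of norm one with $eae=\varphi(a)e^2$ for $a\in D_1$. Choose $a_i\in D_1$ so that the vectors $\pi(a_i)\xi$ form an orthonormal basis, with matrix units $E_{ij}$. Then
$$\Lambda:C_0(\mathrm{sp}(e)\setminus\{0\})\otimes K(H)\to D_\omega,\qquad\Lambda(f\otimes E_{ij})=a_if(e)a_j^*,$$
is an injective homomorphism. Since $\|af(e)\|=\|\pi(a)\xi\|\,\|f(e)\|$, it satisfies $a\Lambda(f\otimes y)=\Lambda(f\otimes\pi(a)y)$.

Put $k'=\Lambda(\iota\otimes k)$, where $\iota(t)=t$. Then $\|k'\|=\|k\|$ and $\|[k',c]\|=\|[k,\pi(c)]\|$. The algebra $C^*(D_1,k')$ acts by multipliers on the range of $\Lambda$. Evaluation at $1$ therefore gives a representation of it which extends $\pi$ and sends $k'$ to $k$. Hence $\|x(\mathrm{id},k')\|\ge\|x(\pi,k)\|$, and $k'$ satisfies (\ref{conditions}).
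\end{proof}

\section{Amalgamated free products of nuclear C*-algebras}

In this section $A,B,C$ are nuclear, except in Example \ref{counter}, and $P=A\ast_CB$.

\begin{definition}
A {\it bridge} between ideals $J\subset J'$ of $P$ consists of homomorphisms $\alpha:A\to M$, $\beta:B\to M$ and $\pi:P\to M$ such that
\begin{itemize}
\item[(B1)] $\alpha\equiv\pi|_A$, $\beta\equiv\pi|_B$ and $\alpha|_C\simeq\beta|_C$;
\item[(B2)] $\pi|_A$ and $\pi|_B$ have kernels $A\cap J'$ and $B\cap J'$;
\item[(B3)] $\alpha$ and $\beta$ have kernels $A\cap J$ and $B\cap J$.
\end{itemize}
\end{definition}

We first show that a chain of ideals with bridges over its jumps makes $P$ an MF algebra. Then we construct bridges.

\subsection{Chains of ideals}

Let $\mathcal K=N\otimes K(\ell^2)$, with multiplier algebra $\mathcal M\subset M$. A {\it model} $\rho=(\rho_A,\rho_B)$ consists of completely positive contractions from $A$ and $B$ to $\mathcal M$. We regard it as a map on $A\sqcup B$. A {\it pair} is a model consisting of homomorphisms. For a pair $\sigma$, let $\sigma^\infty$ be the infinite repeat of $\sigma\oplus0$, which is again a pair since $\mathcal K$ is stable.

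Fix $0<\epsilon<1$ and finite subsets $F_A,F_B,F_C$ of the three algebras, and put $F=F_A\sqcup F_B$. The {\it defect} of $\rho$ is the largest of the numbers
$$\|\rho(ab)-\rho(a)\rho(b)\|\quad(a,b\in F_A\text{ or }a,b\in F_B),\qquad\|\rho_A(c)-\rho_B(c)\|\quad(c\in F_C).$$
A model is {\it good} if its defect is less than $\epsilon$ and $\|\rho(x)\|>\|x\|-\epsilon$ for $x\in F$. A pair is {\it reachable} if it agrees modulo $\mathcal K$ with a good model. Our goal is to reach the zero pair. The next lemma does not increase $\epsilon$, so it can be applied any number of times.

\begin{lemma}\label{step}
Let $\sigma$ be reachable, and let $\sigma'$ be a pair of defect less than $\epsilon$ with $\|\sigma(x)-\sigma'(x)\|\le\epsilon$ for $x\in F$. Then $\sigma'$ is reachable.
\end{lemma}

\begin{proof}
Let $\rho$ be a good model agreeing with $\sigma$ modulo $\mathcal K$. Let $e_n$ be an approximate unit of $\mathcal K$, quasicentral for the ranges of all these maps. The models
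$$\rho_n=e_n^{1/2}\rho\,e_n^{1/2}+(1-e_n)^{1/2}\sigma'(1-e_n)^{1/2}$$
agree with $\sigma'$ modulo $\mathcal K$. They converge strictly to $\rho$, so they eventually satisfy the lower norm bounds. Their errors on $F_C$ are at most the larger of those of $\rho$ and $\sigma'$. Finally,
\begin{multline*}
\rho_n(ab)-\rho_n(a)\rho_n(b)=e_n\big(\rho(ab)-\rho(a)\rho(b)\big)\\
+e_n(1-e_n)\big(\rho(a)-\sigma'(a)\big)\big(\rho(b)-\sigma'(b)\big)+o(1).
\end{multline*}
The first term converges to an element of $\mathcal K$ of norm less than $\epsilon$. In the second we may replace $\rho$ by $\sigma$; it then has norm at most $\epsilon^2/4$ and tends strictly to $0$. The two terms are asymptotically orthogonal, so their sum eventually has norm less than $\epsilon$.
\end{proof}

\begin{lemma}\label{connect}
Let $\sigma_n,\sigma_n'$ be sequences of pairs, each asymptotically compatible on $C$, with $\|\sigma_n(x)\|-\|\sigma'_n(x)\|\to0$ for all $x\in A\sqcup B$. If every $\sigma_n^\infty$ is reachable, then so is some $(\sigma_n')^\infty$.
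\end{lemma}

\begin{proof}
Write $\sigma_n^\infty=(\alpha_n,\beta_n)$ and $(\sigma_n')^\infty=(\alpha_n',\beta_n')$. All limits below are along $\omega$. The maps $A\to\mathcal M_\omega$ defined by $(\alpha_n)$ and $(\alpha_n')$ have the same kernel $I$. They induce unital embeddings of the forced unitization of $A/I$, each commuting with a unital copy of $\mathcal O_2$.

These embeddings are full. Indeed, if $x\in\mathcal M_+$ and $\|x\|>1$, then $qxq\ge q$ for a nonzero projection $q\in\mathcal K$. The infinite repeat of $q$ is equivalent to $1$, so $v^*(x\otimes1)v=1$ for a contraction $v$.

Unital nuclear $\mathcal O_2$-stable homomorphisms of a separable exact algebra that induce the same map on ideals are approximately unitarily equivalent \cite[Th.~3.23]{GabeO2}. Apply this to both $A$ and $B$. After conjugating $\sigma_n^\infty$, we obtain unitaries $v_n\in\mathcal M$ with
$$\alpha_n-\alpha_n'\to0,\qquad\Ad v_n\circ\beta_n-\beta_n'\to0.$$
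It follows that $[v_n,\beta_n(c)]\to0$ for $c\in C$.

By Kuiper's theorem there is a path of unitaries $w_s\in C(\mathbb T)\otimes B(\ell^2)$ from $1$ to $z\otimes1$. Approximation by Laurent polynomials gives $[w_s(v_n),\beta_n(c)\otimes1]\to0$ uniformly in $s$. So, for some $n$,
$$\big(\alpha_n\otimes1,\ \Ad w_s(v_n)\circ(\beta_n\otimes1)\big),\qquad0\le s\le1,$$
is a continuous path of pairs of defect less than $\epsilon$. We may also assume that it ends within $\epsilon$ of $(\sigma_n')^\infty\otimes1$ on $F$, and that this last pair has defect less than $\epsilon$. Tensoring an infinite repeat with $1$ does not change its unitary equivalence class. Finitely many applications of Lemma \ref{step} finish the proof.
\end{proof}

\begin{proposition}\label{chain}
Let $A,B,C$ satisfy the UCT. Let $(J_t)_{t\in T}$ be an increasing family of ideals of $P$, indexed by a complete totally ordered set with least element $0$ and greatest element $1$. Suppose that
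\begin{itemize}
\item $J_0\cap A=J_0\cap B=0$ and $J_1=P$;
\item $t\mapsto\|x+J_t\|$ is continuous in the order topology for each $x\in A\cup B$;
\item there is a bridge between $J_t$ and $J_{t'}$ whenever $t'$ is the immediate successor of $t$.
\end{itemize}
Then $P$ is MF.
\end{proposition}

\begin{proof}
Let $\pi_t$ be the pair given by a faithful representation of $P/J_t$ on $\ell^2$, and call $t$ reachable if $\pi_t^\infty$ is. The point $0$ is reachable, since $\pi_0^\infty$ is itself good. Let $t$ be the supremum of the reachable points. By continuity, separability and Lemma \ref{connect}, $t$ is reachable and is not a limit of larger points.

Suppose $t\ne1$. Then $t$ has an immediate successor $t'$. Take a bridge $(\alpha,\beta,\pi)$, with unitaries $v_n\in1+K$ such that $\Ad v_n\circ\beta|_C\to\alpha|_C$. Let $Y\subset M$ be the separable algebra generated by these data. Choose inductively finite projections $p_j\uparrow1$ of integer trace such that $\overline{\bigcup p_jMp_j}$ contains $Y\cap K$ and is invariant under multiplication by $Y$. This algebra is unitarily conjugate to $\mathcal K$. So we may assume $Y\subset\mathcal M$ and $Y\cap K\subset\mathcal K$.

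By Lemma \ref{connect}, $\sigma^\infty$ is reachable for some $\sigma=(\alpha,\Ad v_n\circ\beta)$. Let $\rho$ be a corresponding good model, and let $q_m$ project onto the first $m$ copies in the infinite repeat. Then $q_m\to1$ strictly and $[q_m,\rho(x)]\to0$. For large $m$ the model
$$q_m\rho\,q_m+(1-q_m)\pi^\infty$$
is therefore good. By (B1) it agrees with $\pi^\infty$ modulo $\mathcal K$. Now (B2) and Lemma \ref{connect} show that $t'$ is reachable, a contradiction.

Thus $1$ is reachable, which means that there is a good model with values in $\mathcal K$. Compress it to a large $M_n(N)$, and identify this algebra with a proper corner of $N$. Letting the finite sets grow and $\epsilon\to0$, we obtain compatible non-unital embeddings of $A$ and $B$ into the norm ultrapower $N_\omega=D/J$, where $D=(\Q_\omega)_\omega$ and $J=(J_{\rm tr})_\omega$.

Since $D$ has stable rank one, $K_0(J)\to K_0(D)$ is injective. Since $K_0(J)$ is divisible, this map has a left inverse $\kappa$. Lemma \ref{lift}(ii) gives lifts $\phi_A,\phi_B$ whose $K_0$-maps are annihilated by $\kappa$. For each projection $p$ over $C$,
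$$[\phi_A(p):\phi_B(p)]=\kappa\big([\phi_A(p)]-[\phi_B(p)]\big)=0.$$
By Lemma \ref{lift}(i) and saturation, the lifts become compatible after a unitary conjugation. Their ranges generate an MF algebra, which embeds unitally into $\Q_\omega$. Theorem \ref{ultra}, or Shulman's theorem, shows that $P$ is MF.
\end{proof}

\subsection{Relative dimension}

Let $E$ be separable, unital and stably finite, and let $I\lhd E$. Define submonoids $S_0\subset S$ of $\Cu(E)$ by
$$S_0=\{x: x\ll y\text{ for some }y\in\Cu(I)\},\qquad S=\{x: x\ll x+y\text{ for some }y\in\Cu(I)\}.$$
In the definition of $S$ one can take $y\in S_0$, by interpolation. Call a nonzero $b\in S_0$ {\it large} if every finite ideal $L$ with $b\in\Cu(L)$ contains $I$. The next lemma is a relative form of Cuntz's construction of dimension functions from a Grothendieck group.

\begin{lemma}\label{dimension}
If a large element exists, there is an additive map $r:S\to\mathbb R$, strictly positive on large elements, such that
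\begin{equation}\label{monotone}
r(x)\le r(x')\quad\text{whenever }x\le x'\text{ have the same image in }\Cu(E/I).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be large. Consider the set of $x\in\Cu(E)$ such that each $x'\ll x$ satisfies $x'+k[1]\le mb+k[1]$ for some $k,m$. It is an ideal containing $b$, so it equals $\Cu(L)$ for some $L\lhd E$.

The ideal $L$ is finite. Indeed, suppose $\dot x+k[1]\le k[1]$ in $\Cu(E/L)$. Then $x+k[1]\le k[1]+y$ with $y\in\Cu(L)$. For $x'\ll x$ we get $x'+k[1]\le k[1]+y'$ with $y'\ll y$. Hence $x\in\Cu(L)$ and $\dot x=0$. Since $b$ is large, $I\subset L$. Thus
\begin{equation}\label{dominate}
\text{for each }y\in S_0\text{ there are }k,m\text{ with }y+k[1]\le mb+k[1].
\end{equation}

Preorder the Grothendieck group of $S$ by declaring $x-x'\ge0$ if $x'+z\le x+z$ for some $z\in S$. We claim that no positive multiple of $b$ is $\le0$. Otherwise $b+z\le z$ for some $z\in S$. Choose $y\in S_0$ with $z\ll z+y$. By (\ref{dominate}),
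$$z+k[1]\ll z+y+k[1]\le z+mb+k[1]\le z+k[1].$$
So $z+k[1]$ is compact and absorbs $b$, contrary to (C2).

The subgroup of elements lying between $-mb$ and $mb$ for some $m$ therefore has a state taking the value $1$ at $b$. Extend it to a homomorphism $r$ from the whole group to $\mathbb R$. By (\ref{dominate}), applied to another large element with $y=b$, the map $r$ is strictly positive on all large elements.

Let $x,x'$ be as in (\ref{monotone}). There are $y,y_1\in\Cu(I)$ with $x'\ll x'+y\le x+y_1+y$. Hence $x'\le x+y_2$ for some $y_2\in S_0$. By (\ref{dominate}), $x'-x$ is a positive element of the subgroup, which proves (\ref{monotone}).
\end{proof}

Fix such an $r$. The formula $d(x)=\sup\{r(x'):x'\ll x\}$ defines a functional on $\Cu(I)$, with $d\le r$ on $S_0$.

By a {\it lift} of a projection $p$ over $E/I$ we shall mean a positive contraction $h$ mapping to $p$. For $0<t<1$ we have $[(h-t)_+]\in S$. Indeed, if $0<s<t$ and $g\in C_c((0,1))_+$ is strictly positive on $[s,t]$, then
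\begin{equation}\label{upper}
[(h-t)_+]\ll[(h-s)_+]\le[(h-t)_+]+[g(h)].
\end{equation}
Put $r_t(h)=r([(h-t)_+])$. ``Almost all $t$'' will mean all but countably many $t\in(0,1)$.

\begin{lemma}\label{realize}
Let $A\subset E$ be a unital nuclear subalgebra such that $\dot A=A/(A\cap I)$ satisfies the UCT, and let $\pi:\dot A\to M$ be ample. There is a homomorphism $\alpha:A\to M$ with $\alpha\equiv\pi$ such that
\begin{itemize}
\item[(i)] $\Tr\chi_0(\alpha(a))=d([a])$ for all positive $a$ over $A\cap I$;
\item[(ii)] $[\chi_t(\alpha(h)):\pi(p)]=r_t(h)$ for almost all $t$, whenever $h\in M_n(A)$ lifts a projection $p\in M_n(\dot A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C3) and (M) there is a homomorphism $A\cap I\to K$ satisfying (i). Extend it canonically to $A$ and take the direct sum with $\pi$. Call the result $\alpha$, and put $\tilde A=\alpha(A)+K$, so that $\tilde A/K=\dot A$. For a projection $q\in M_n(\tilde A)$ and a lift $h\in M_n(A)$ of its image, consider
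\begin{equation}\label{kappa}
r_t(h)+[q:\chi_t(\alpha(h))].
\end{equation}
We show that this defines a function on $K_0(\tilde A)$.

{\it Independence of $t$.} Let $\mu$ be the spectral measure of $\alpha(h)$ on $(0,1)$ with respect to $\Tr$. It is finite on compact sets. For $g\in C_c((0,1))_+$, property (i) gives
$$\mu(\{g>0\})\le r([g(h)])\le\mu(\mathrm{supp}\,g).$$
If $g$ is supported in $(s,t)$, then $[(h-t)_+]+[g(h)]\le[(h-s)_+]$. Together with (\ref{upper}) and (\ref{monotone}) this yields
\begin{equation}\label{measure}
\mu((s,t))\le r_s(h)-r_t(h)\le\mu([s,t]).
\end{equation}
Also $[\chi_s(\alpha(h)):\chi_t(\alpha(h))]=\mu((s,t])$. So (\ref{kappa}) has a constant value $\kappa(q,h)$ off the atoms of $\mu$.

{\it Continuity in $h$.} Let $h'$ be another lift and let $\delta=\|h-h'\|$ be small. By (\ref{monotone}), $r_t(h')$ lies between the numbers $r_{t\pm\delta}(h)$. We have $\chi_{t+\delta}(\alpha(h))\wedge\chi_t(\alpha(h'))^\perp=0$, and likewise with $h,h'$ interchanged. So (\ref{index}) shows that $[q:\chi_t(\alpha(h'))]$ lies between the numbers $[q:\chi_{t\pm\delta}(\alpha(h))]$. If lifts $h_j$ converge to $h$, choose $t$ which is an atom for none of $h,h_1,h_2,\dots$. Then (\ref{measure}) gives $\kappa(q,h_j)\to\kappa(q,h)$.

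{\it Independence of $h$.} If $f:[0,1]\to[0,1]$ is continuous, nondecreasing and fixes $0$ and $1$, then $\kappa(q,f(h))=\kappa(q,h)$. This is because $(f(h)-t)_+$ and $(h-\max f^{-1}(t))_+$ have the same Cuntz class and support.

Given lifts $h_0,h_1$, put $h=(h_0+h_1)/2$. Let $f_\eta$ be $0$ on $[0,\eta]$, $1$ on $[2\eta,1]$, and linear in between. For $i=0,1$, the lifts $k=f_\eta(h)h_if_\eta(h)$ and $g=f_{\eta/2}(h)$ satisfy $gk=k$. With $m=(g+k)/2$ we thus have $g=\min(2m,1)$ and $k=(2m-1)_+$. Therefore
$$\kappa(q,k)=\kappa(q,m)=\kappa(q,g)=\kappa(q,h).$$
Since $h_i\le2h$, we have $k\to h_i$ as $\eta\to0$. So $\kappa(q,h_0)=\kappa(q,h_1)$, and we write $\kappa(q)$.

The function $\kappa$ is additive under direct sums. It is invariant under conjugation by unitaries over the forced unitization of $A$, acting through $\alpha$, and by unitaries in $1+M_n(K)$. Every unitary over $\tilde A+\mathbb C1$ that is connected to $1$ is a product of these. So $\kappa$ respects equivalence of projections. As $\tilde A$ has an approximate unit of projections, $\kappa$ defines a homomorphism $K_0(\tilde A)\to\mathbb R$. Taking $h=0$ shows that it equals $\Tr$ on $K_0(K)$.

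Lemma \ref{lift}(ii) now gives a splitting $\sigma:\dot A\to\tilde A$ with $\kappa\circ\sigma_*=0$. By (\ref{kappa}), this is statement (ii) with $\sigma$ in place of $\pi$. Conjugate $\alpha$ by a unitary provided by Lemma \ref{lift}(iii) for $\sigma$ and $\pi$.
\end{proof}

\subsection{Construction of bridges}

\begin{lemma}\label{unique}
Let $I\lhd C$ be such that $C/I$ satisfies the UCT, let $\pi:C/I\to M$ be ample, and let $\phi,\psi:C\to M$ be homomorphisms with $\phi\equiv\psi\equiv\pi$. Suppose that $\Tr\circ\phi=\Tr\circ\psi$ on $I_+$. Suppose also that $[\chi_t(\phi(h)):\chi_t(\psi(h))]=0$ for almost all $t$ whenever $h$ lifts a projection over $C/I$. Then $\phi\oplus\pi^{\oplus3}\simeq\psi\oplus\pi^{\oplus3}$.
\end{lemma}

\begin{proof}
Replace $\phi,\psi,\pi$ by their direct sums with $\pi$. We must then prove $\phi\oplus\pi\simeq\psi\oplus\pi$. First,
\begin{equation}\label{flip}
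\phi\oplus\pi\simeq\pi\oplus\phi,
\end{equation}
and likewise for $\psi$. Indeed, as $e$ runs through a quasicentral approximate unit of $K$, the unitaries
$$\begin{pmatrix}\sqrt{1-e^2}&-e\\e&\sqrt{1-e^2}\end{pmatrix}$$
asymptotically commute with $\pi\oplus\pi$ and asymptotically conjugate $k\oplus0$ to $0\oplus k$ for $k\in K$.

Write $\phi=\phi_1+\phi_2$ and $\psi=\psi_1+\psi_2$ by cutting with the support projections of $\phi(I)$ and $\psi(I)$. By (M), a partial isometry conjugates $\phi_1$ to $\psi_1$. The maps $\phi_2,\psi_2$ factor through $C/I$. Because of the added copy of $\pi$, they are ample in the complementary corners, which are infinite. Lemma \ref{lift}(iii) therefore gives unitaries $u\in M$ with
$$\phi^u:=\Ad u\circ\phi=\psi_1+\phi_2',$$
where $\phi_2'\equiv\psi_2$, all classes $[\phi_2'(p):\psi_2(p)]$ vanish, and $\phi_2'$ is as close to $\psi_2$ as we wish on any finite set.

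Put $\pi^u=\Ad u\circ\pi$, so that $\pi^u\equiv\pi$. Let $h$ lift $p$, and put $q_\phi=\chi_t(\phi(h))$ and $q_\psi=\chi_t(\psi(h))$. For almost all $t$,
\begin{align*}
[\pi^u(p):\pi(p)]&=[\pi(p):q_\phi]+[uq_\phi u^*:q_\psi]+[q_\psi:\pi(p)]\\
&=[q_\psi:q_\phi]+[\phi_2'(p):\psi_2(p)]=0.
\end{align*}
So $\pi^u\simeq\pi$ by Lemma \ref{lift}(i). Conjugating (\ref{flip}) by $1\oplus u$, we get
$$\phi\oplus\pi\simeq\phi\oplus\pi^u\simeq\pi\oplus\phi^u.$$
Letting $\phi^u\to\psi$ gives $\phi\oplus\pi\simeq\pi\oplus\psi\simeq\psi\oplus\pi$.
\end{proof}

\begin{proposition}\label{bridge}
Let $J\subset J'$ be finite ideals of $P$ such that the images of $A,B,C$ in $P/J'$ satisfy the UCT. Let $X\not\subset J$ be a union of C*-subalgebras of $J'$. Suppose that every finite ideal containing $J$ and an element of $X\setminus J$ contains $J'$. Then there are $\alpha,\beta,\pi$ satisfying (B1) and (B2) such that $\alpha$ and $\beta$ vanish on $A\cap J$ and $B\cap J$, and annihilate no element of $X\setminus J$.
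\end{proposition}

\begin{proof}
Put $E=P/J$ and $I=J'/J$. For $x\in X\setminus J$ and small $\eta>0$, the class of $(x^*x-\eta)_+$ in $\Cu(E)$ is large. So Lemma \ref{dimension} applies, and $d([x^*x])>0$ for all such $x$.

Let $\pi$ be a faithful representation of $P/J'$ in $B(\ell^2)\subset M$, of infinite multiplicity and with infinite-dimensional null space. Apply Lemma \ref{realize}, with the same $r$, to the images of $A$ and $B$ in $E$. The resulting maps $\alpha,\beta$ have the required kernels. By (i) and (ii) of that lemma, their restrictions to the image of $C$ satisfy the assumptions of Lemma \ref{unique}. Adding three copies of $\pi$ to each of $\alpha,\beta,\pi$ gives (B1) and (B2).
\end{proof}

\begin{theorem}\label{main}
For $A,B,C\in\mathfrak U$ the following are equivalent:
\begin{itemize}
\item[(i)] $A\ast_CB$ is MF;
\item[(ii)] $A\ast_CB$ is stably finite;
\item[(iii)] $A$ and $B$ have compatible embeddings into a stably finite C*-algebra.
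\end{itemize}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) needs proof. By (iii), $P$ has a finite ideal $J_0$ meeting $A$ and $B$ trivially. Let $T$ be a maximal chain of finite ideals between $J_0$ and $P$. By maximality it is closed under intersections and closures of unions. Hence it is complete, and the functions $J\mapsto\|x+J\|$ are continuous on it.

The images of $A,B,C$ in the quotients $P/J$, $J\in T$, are stably finite, so they satisfy the UCT. Let $J\subset J'$ be consecutive in $T$. If a finite ideal $L\supset J$ meets $J'\setminus J$, then $L\cap J'=J'$ by maximality. So Proposition \ref{bridge} applies with $X=J'$. By (B1) and (B2), the kernels of $\alpha,\beta$ lie in $J'$, and hence (B3) holds too. Proposition \ref{chain} shows that $P$ is MF.
\end{proof}

\begin{remark}
The theorem also holds for non-unital algebras and inclusions. The class $\mathfrak U$ is closed under forced unitization, and $(A\ast_CB)^+=A^+\ast_{C^+}B^+$.
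\end{remark}

\begin{example}\label{counter}
One cannot replace the assumption $A\in\mathfrak U$ by the MF property, or even by residual finite dimensionality. Let $A=C^*(\mathbb F_\infty)$. Its hyperlinear traces form a closed convex set, which is proper by \cite{MIP}, and its faithful traces are dense among all traces. So there are a self-adjoint $h\in A$ and a faithful trace $\tau$ with $\tau(h)>\tau'(h)$ for every hyperlinear trace $\tau'$.

Let $C=C^*(1,h)$. By \cite[Th.~A]{SchAF}, $(C,\tau)$ has a trace-preserving embedding into a simple unital AF algebra $B$ with a unique trace. The tracial amalgamated free product of the associated von Neumann algebras embeds into a II$_1$ factor $D$. By Theorem \ref{ultra}, $A\ast_CB$ embeds into $D_\omega$, so it is stably finite.

Every tracial state on $A\ast_CB$ takes the value $\tau(h)$ at $h\in B$, so its restriction to $A$ is not hyperlinear. Hence $A\ast_CB$ has no unital homomorphism to $\Q_\omega$ and is not MF.
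\end{example}

\section{Crossed products}

Let $G$ act on a tree with at least one edge, without inversions and with finite quotient graph. Let $m$ be the number of oriented edges $e$ of the quotient, and write $o(e)$ and $\bar e$ for the origin and reverse of $e$. Bass--Serre theory provides stabilizers $G_e\subset G_{o(e)}$ and elements $g_e=g_{\bar e}^{-1}$ with $g_eG_{\bar e}g_e^{-1}=G_e$, where $g_e=1$ on a maximal subtree.

Let $D$ be a unital $G$-algebra, and index the matrix units $E_{ef}$ of $M_m$ by oriented edges. Define subalgebras of $M_m(D\rtimes G)$ by
\begin{gather*}
A=\sum_{o(e)=o(f)}E_{ef}\otimes(D\rtimes G_{o(e)}),\qquad C=\sum_eE_{ee}\otimes(D\rtimes G_e),\\
B=C^*\big(C,\ \{E_{e\bar e}\otimes g_e\}_e\big).
\end{gather*}
Each is a finite direct sum of matrix algebras over crossed products by stabilizers. The next lemma is a version of Ueda's description of HNN extensions \cite{Ueda}.

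\begin{lemma}\label{tree}
$M_m(D\rtimes G)=A\ast_CB$.
\end{lemma}

\begin{proof}
In $A\ast_CB$, the elements $E_{ef}\in A$, together with the elements $E_{e\bar e}\in B$ for $e$ in the maximal subtree, generate a unital copy of $M_m$. Its relative commutant is universally generated by the algebras $D\rtimes G_{o(e)}$ and unitaries $g_e=g_{\bar e}^{-1}$. The relations say that $g_e=1$ on the subtree and that $g_e$ implements the given isomorphism $D\rtimes G_{\bar e}\to D\rtimes G_e$. By the Bass--Serre presentation of $G$, this algebra is $D\rtimes G$.
\end{proof}

\begin{theorem}\label{crossed}
Let $G$ be a countable group acting on a tree with amenable stabilizers, and let $G$ act on a unital $A_0\in\mathfrak U$. The following are equivalent:
\begin{itemize}
\item[(i)] $A_0\rtimes G$ is MF;
\item[(ii)] $A_0\rtimes G$ is stably finite;
\item[(iii)] some quotient map from $A_0\rtimes G$ onto a stably finite algebra is injective on $A_0$.
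\end{itemize}
\end{theorem}

\begin{proof}
Assume (iii). By passing to an inductive limit we may suppose $G$ finitely generated. After subdividing and restricting to an invariant subtree, we are in the setting above. (If $G$ fixes a vertex, let it act trivially on a single edge.)

{\it An auxiliary action.} By \cite{HM}, $G$ acts freely on a compact zero-dimensional metric space $Z$ with an invariant probability measure $\nu$. We may assume that $\nu$ has full support. Put $A_1=A_0\otimes C(Z)$. The equivariant expectation $\mathrm{id}\otimes\nu$ shows that $A_0\rtimes G\subset A_1\rtimes G$. It therefore suffices to prove that
$$P=M_m(A_1\rtimes G)=A\ast_CB$$
is MF.

Let $H\subset G$ be amenable, and let $D$ be a separable nuclear UCT algebra with an $H$-action. Then $(D\otimes C(Z))\rtimes H$ satisfies the UCT. Indeed, by the Higson--Kasparov theorem and \cite[Cor.~9.4]{MN}, it is enough to check this for finite $H$. In that case the algebra is $M_{|H|}(D\otimes C(Y))$, where $Y$ is a clopen fundamental domain.

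We next construct a unital homomorphism $u:C(Z)\rtimes G\to\Q_\omega$ that induces the canonical trace of $\nu$ on each $C(Z)\rtimes G_{o(e)}$. For a separable unital nuclear UCT algebra with a faithful trace, every unital trace-preserving map from its $K_0$-group to $K_0(\Q_\omega)$ is induced by a unital trace-preserving embedding, unique up to unitary equivalence (\cite{TWW}, \cite[Props.~4.2, 4.3]{SchAF}). Fix an additive unital section $\mathbb R\to K_0(\Q_\omega)$ of the trace. Use it to choose these $K_0$-maps for the algebras in Lemma \ref{tree} with $D=C(Z)$. After conjugation the embeddings are compatible. Restricting the resulting homomorphism to $1\otimes(C(Z)\rtimes G)$ gives $u$.

{\it Twisting by $u$.} Let $\rho$ be a homomorphism from $A$, $B$ or $P$ to an algebra $E$. By covariance, the formula
$$\rho^\sharp(E_{ef}\otimes a\varphi g)=\rho(E_{ef}\otimes ag)\otimes u(\varphi g)\qquad(a\in A_0,\ \varphi\in C(Z))$$
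defines a homomorphism from the same algebra to $(E\otimes\Q)_\omega$. When $E=M$, we may instead compose $u$ with $\Q_\omega\to N$ and let $\rho^\sharp$ take values in $M\bar\otimes N$, which embeds trace-preservingly into $M$. Both versions have the following property, for every invariant ideal $I$ of $A_0$:
\begin{itemize}
\item[($*$)] if $\rho$ has kernel $E_{ee}\otimes I$ on each $E_{ee}\otimes A_0$, then the kernel of $\rho^\sharp$ on $A$, or on $B$, is the ideal generated by $1\otimes I$.
\end{itemize}
It suffices to check this on the corners $A_1\rtimes H$, with $H$ a stabilizer. Let $\mathbb E:A_1\rtimes H\to A_0$ be the canonical expectation followed by $\mathrm{id}\otimes\nu$. Since $H$ is amenable and $\nu$ has full support,
\begin{equation}\label{induced}
(I\otimes C(Z))\rtimes H=\{x:\mathbb E(x^*x)\in I\}.
\end{equation}
Now ($*$) follows from $\rho^\sharp(I)=0$ and $(\mathrm{id}\otimes\mathrm{tr})\circ\rho^\sharp=\rho\circ\mathbb E$.

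{\it The chain.} Identify $A_0$ with $1\otimes A_0\subset P$, and let
$$\mathcal X=\{A_0\cap J: J\text{ is a finite ideal of }P\}.$$
For $I\in\mathcal X$, let $J_I$ be the smallest finite ideal containing $I$. Then $A_0\cap J_I=I$ and $J_I$ increases with $I$. So $\mathcal X$ is closed under intersections and closures of increasing unions. The formula for $\rho^\sharp$ uses only a homomorphism of $M_m(A_0\rtimes G)$. Applying it to the quotient map in (iii) shows that $0\in\mathcal X$.

If $\rho$ is the quotient map by $J_I$, then $\ker\rho^\sharp$ is a finite ideal containing $I$, hence containing $J_I$. By ($*$), $J_I$ therefore meets $A,B,C$ exactly in the ideals generated by $I$. Since $A_0/I$ is stably finite, it satisfies the UCT. Hence so do the images of $A,B,C$ in $P/J_I$.

Let $T$ be a maximal chain in $\mathcal X$. By (\ref{induced}), the maps $I\mapsto A\cap J_I$ and $I\mapsto B\cap J_I$ preserve intersections and closures of increasing unions. So the family $(J_I)_{I\in T}$ satisfies the first two conditions of Proposition \ref{chain}.

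Let $I\subset I'$ be consecutive in $T$, and put $X=\bigcup_eE_{ee}\otimes I'$. Suppose a finite ideal $L\supset J_I$ meets $X\setminus J_I$. Then $L\cap I'$ belongs to $\mathcal X$ and strictly contains $I$. So it equals $I'$, and $L\supset J_{I'}$. Proposition \ref{bridge} thus gives $\alpha,\beta,\pi$ satisfying (B1) and (B2), where $\alpha$ and $\beta$ have kernel $E_{ee}\otimes I$ on each $E_{ee}\otimes A_0$.

Twist these three maps, using the version with values in $M$. Condition (B1) is preserved, because $K\otimes N$ lies in the ideal generated by the finite projections. Conditions (B2) and (B3) now hold by ($*$). So $(\alpha^\sharp,\beta^\sharp,\pi^\sharp)$ is a bridge, and Proposition \ref{chain} shows that $P$ is MF.
\end{proof}

\begin{remark}
Suppose in addition that $C^*_r(G)$ is MF, as it is for doubles of amenable groups \cite[Cor.~8.8]{GJKPR}. Then the reduced crossed product $A_0\rtimes_rG$ is also MF if and only if it is stably finite. Indeed, its stable finiteness gives (iii), and it embeds into $(A_0\rtimes G)\otimes_{\min}C^*_r(G)$. This tensor product of MF algebras is MF because $G$ is exact.
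\end{remark}

\end{document}
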